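# Poles and natural boundaries of ECH zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Embedded contact homology assigns to a contact form on a closed three-manifold a spectrum obeying a Weyl law, and hence a zeta function. Cristofaro-Gardiner and Savale asked whether this function continues meromorphically to the complex plane and where its poles lie. We answer the first question in the negative on every closed contact three-manifold: for a generic contact form with an elliptic orbit, there is no continuation to a domain larger than $\Re s>1$. For a class of smooth toric domains, we continue the zeta function to $\Re s>0$ and show that its non-real poles come from Maass cusp forms and from zeros of the Riemann zeta function. Generically, infinitely many poles of each kind occur. We also continue the tropical zeta function of a smooth positively curved planar domain to the whole complex plane.

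## 1 Introduction

The spectral invariants of embedded contact homology (ECH) were introduced by Hutchings [1] to obstruct symplectic embeddings. Their Weyl law [2] has since led to smooth closing lemmas [3], and its remainder is conjectured to recover the Ruelle invariant of a generic star-shaped domain in $\mathbb R^4$ [4]. Cristofaro-Gardiner and Savale [5, Section 1.2] assembled these invariants into the *ECH zeta function*
$$\zeta_\lambda(s)=\sum_\alpha c_\alpha(\lambda)^{-s},\qquad \Re s>2 .$$
They continued it slightly past its pole at $s=2$ and, in an ellipsoid example, to all of $\mathbb C$ with poles at $s=1,2$. They asked whether a meromorphic continuation to $\mathbb C$ exists in general and where the poles are located. For star-shaped domains, Edtmair's bound on the remainder [6] gives continuation to $\Re s>1$.

In this paper, we show that this half-plane is optimal. A property is called *generic* if it holds on a residual set in the $C^\infty$ topology.

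**Theorem** (Thm. 3.3 and Cor. 3.4). *On any closed connected contact three-manifold, let $\mathcal E$ be the non-empty open set of contact forms with an elliptic closed orbit. For generic $\lambda\in\mathcal E$, the function $\zeta_\lambda$ has no meromorphic continuation to a connected open set strictly containing $\{\Re s>1\}$. For a generic star-shaped domain with an elliptic orbit, the line $\Re s=1$ is a natural boundary.*

Integrable flows can behave differently. Let $\mathcal D_J$ be the space of concave toric domains whose boundary curve is smooth, has non-vanishing curvature, and has slopes filling $-J$, where $J\subset(0,\infty)$ is a compact interval with rational endpoints.

**Theorem** (Thms. 4.4 and 4.10). *For every $X\in\mathcal D_J$, the ECH zeta function of $\partial X$ is meromorphic in $\Re s>0$ and has poles at $2$, $1$ and $2/3$. Its other poles there lie among*
$$\frac12,\qquad \frac13,\qquad \frac{1\pm2it_j}{3},\qquad \frac{\rho}{3},$$
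*where $\frac14+t_j^2$ is the eigenvalue of an even Maass cusp form for $\mathsf{SL}_2(\mathbb Z)$ and $\rho$ is a non-trivial zero of the Riemann zeta function. For generic $X\in\mathcal D_J$, infinitely many points of each of the last two families are poles.*

The second theorem rests on the chain
$$\text{ECH capacities}\ \xrightarrow{\ \text{Mellin}\ }\ \text{Farey series}\ \xrightarrow{\ \text{Gauss map}\ }\ \text{transfer operator}\ \xrightarrow{\ \text{Lewis–Zagier}\ }\ \{t_j\},\ \{\rho\}.$$
The same Farey series governs the tropical zeta function of Kalinin, Lupercio and Shkolnikov [7], who found its pole at $2/3$. Calderon [8] announced continuation to $\Re s>1/3$ for periodic curves, stated continuation to $\mathbb C$ conditionally on uniform estimates for Kloosterman zeta functions, and discussed candidate spectral poles. Corollary 4.2 gives the continuation to $\mathbb C$ unconditionally, and Sections 4.3 and 4.4 prove that spectral poles occur.

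Section 2 collects the results that we quote. Section 3 proves the first theorem, and Section 4, which is independent of it, proves the second. Section 5 lists the questions that remain.

## 2 Basics of ECH spectra and Maass forms

This section recalls the facts we need from contact geometry and from the spectral theory of the modular surface. We write $\sigma=\Re s$ and $e(x)=e^{2\pi ix}$, and $\zeta(s)$ denotes the Riemann zeta function.

### 2.1 Spectral invariants

Let $(Y,\xi)$ be a closed connected cooriented contact three-manifold, and let $\mathcal C\cong C^\infty(Y,\mathbb R)$ be its space of contact forms. Fix $\Gamma\in H_1(Y)$ with $c_1(\xi)+2\mathrm{PD}(\Gamma)$ torsion. Each non-zero homogeneous class $\alpha\in ECH(Y,\xi,\Gamma;\mathbb Z/2)$ has a spectral invariant $c_\alpha(\lambda)\ge0$. The sum defining $\zeta_\lambda$ runs over the classes with $c_\alpha>0$. We use the following properties.

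1. (P1) $e^{\min f}c_\alpha(\lambda)\le c_\alpha(e^f\lambda)\le e^{\max f}c_\alpha(\lambda)$ [1, 3].
2. (P2) $c_\alpha(\lambda)$ is a finite sum of periods of closed Reeb orbits, and the set of all such sums has measure zero [3, Section 2].
3. (P3) $\#\{\alpha:c_\alpha(\lambda)\le R\}\sim\kappa R^2/\mathrm{vol}(\lambda)$, where $\mathrm{vol}(\lambda)=\int\lambda\wedge d\lambda$ and $\kappa>0$ is independent of $\lambda$ [2, 5].

In particular,
$$\lim_{s\downarrow2}(s-2)\zeta_\lambda(s)=2\kappa/\mathrm{vol}(\lambda).\tag{2.1}$$
Contact forms on the standard sphere correspond to smooth star-shaped domains $X\subset\mathbb R^4$. In that case the zeta function is $\zeta_X(s)=\sum_{k\ge1}c_k(X)^{-s}$, where the $c_k$ are the ECH capacities.

A closed orbit is *elliptic* if its linearized return map has non-real eigenvalues. The set $\mathcal E\subset\mathcal C$ of forms with such an orbit is open. It is non-empty because, near a transverse knot, one can take $\lambda=(d\theta+r^2d\phi)/(1+\beta r^2)$ with $\beta>0$ small.

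### 2.2 Toric domains and Farey intervals

A *Farey interval* is an interval $I=[a/c,b/d]$ with $c,d\ge1$ and $bc-ad=1$. We put
$$x_I=\frac ac,\qquad \mathbf x_I=\Big(\frac ac,\frac{a+b}{c+d},\frac bd\Big),\qquad n_I=cd(c+d).$$
The Farey intervals in $[0,1]$ correspond to the coprime pairs $(c,d)$, and $\sum_{I\subset[0,1]}n_I^{-\sigma}$ converges exactly for $\sigma>2/3$. If $\gamma\in\mathsf{GL}_2(\mathbb Z)$ has denominator $j_\gamma(x)$, non-zero on $I$, then
$$n_{\gamma I}=n_I\prod_{x\in\mathbf x_I}|j_\gamma(x)|.\tag{2.2}$$

Let $f$ be smooth on $[0,y_*]$, with $f''>0$, $f(y_*)=0$ and $-f'([0,y_*])=J$. The space $\mathcal D_J$ consists of the smooth star-shaped domains
$$X=\{z\in\mathbb C^2:\ \pi|z_1|^2\le y_*,\ \ \pi|z_2|^2\le f(\pi|z_1|^2)\}.$$
The function $g(x)=-\min_y(xy+f(y))$ is affine on each side of $J$. The map $X\mapsto u=\log(g''/2)$ identifies $\mathcal D_J$ with $C^\infty(J,\mathbb R)$.

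The *weights* $w_j$ of $X$ are the non-zero numbers among $g(n)-g(n+1)$, $n\ge0$, and
$$c\,g\Big(\frac ac\Big)+d\,g\Big(\frac bd\Big)-(c+d)\,g\Big(\frac{a+b}{c+d}\Big)=\frac{g[\mathbf x_I]}{n_I},\qquad I\subset[0,\infty).$$
Here $g[\cdot]$ is the second divided difference. It is smooth, symmetric and positive on $J^3$, and equals $g''/2$ on the diagonal. By [9], the volume of $X$ is $V=\frac12\sum w_j^2$ and
$$c_k(X)=\max\Big\{\sum w_jd_j:\ d_j\in\mathbb Z_{\ge0},\ \sum\tfrac12d_j(d_j+1)\le k\Big\}.\tag{2.3}$$
A rational number is interior to only finitely many Farey intervals. Hence $J$ contains finitely many maximal ones, and
$$W(s):=\sum_jw_j^s=\sum_{I\subset J}g[\mathbf x_I]^s\,n_I^{-s}+(\text{a finite sum}).\tag{2.4}$$

### 2.3 Maass cusp forms

Let $u_j=\sqrt y\sum_{n\ne0}b_j(n)K_{it_j}(2\pi|n|y)e(nx)$, with $t_j>0$, be an orthonormal basis of Maass cusp forms for $\mathsf{SL}_2(\mathbb Z)$. We take the $b_j(n)$ real and each $u_j$ even or odd, so that $b_j(-n)=\pm b_j(n)$.

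Mayer's operator $\mathcal M_\mu\psi(x)=\sum_{n\ge1}(n+x)^{-2\mu}\psi(1/(n+x))$ acts on the space $\mathcal V$ of functions holomorphic in $|x-1|<3/2$ and continuous on the closure. It continues meromorphically in $\mu$ as a compact operator [10].

**Theorem 2.1** (Lewis–Zagier [11, Chapter IV]). *Let $\Re\mu>0$ and $\mu\ne\frac12$. Then $\mathcal M_\mu$ has eigenvalue $1$ on $\mathcal V$ if and only if $\mu=1$, or $\zeta(2\mu)=0$, or $\mu=\frac12\pm it_j$ with $u_j$ even.*

Put $\omega_j(n)=b_j(1)b_j(n)/\cosh\pi t_j$. The sum $\sum_{t_j\le T}|\omega_j(n)|$ is polynomially bounded in $n$ and $T$. Let $h$ be even, holomorphic and rapidly decreasing in $|\Im t|\le1$. Adding the two Kuznetsov formulae [12, Chapter 2] gives, for $n\ge1$,
$$\begin{aligned}
&2\sum_{u_j\ \mathrm{even}}\omega_j(n)h(t_j)+\frac2\pi\int_{\mathbb R}\frac{\sum_{ad=n}(a/d)^{it}}{|\zeta(1+2it)|^2}h(t)\,dt=\frac{\delta_{n,1}}{\pi^2}\int_{\mathbb R}t\tanh(\pi t)h(t)\,dt\\
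&\qquad+\frac{2i}\pi\sum_{c\ge1}\frac1c\int_{\mathbb R}\big(S(1,n;c)J_{2it}+S(1,-n;c)I_{2it}\big)\Big(\frac{4\pi\sqrt n}c\Big)\frac{t\,h(t)}{\cosh\pi t}\,dt,
\end{aligned}\tag{2.5}$$
where $S(m,n;c)$ is the Kloosterman sum.

## 3 Natural boundaries

In this section, we construct pairs of contact forms whose spectra agree up to a large action $L$ while their volumes differ by about $1/L$. A harmonic measure estimate shows that such pairs are incompatible with uniformly bounded continuation across $\sigma=1$. Baire's theorem then gives the generic statement.

### 3.1 Periodic discs

We use two standard constructions. First, let $\eta$ be a $C^\infty$-small one-form. Gray's theorem, applied to the segment from $\lambda$ to $\lambda+\eta$, gives a diffeomorphism pulling $\lambda+\eta$ back to a form $\lambda[\eta]=e^{f_\eta}\lambda\in\mathcal C$. The function $f_\eta$ depends continuously on $\eta$. It is obtained by integrating the values of $\eta$ on the Reeb fields of the segment, so $|f_\eta|\ll\|\eta\|_{C^0}$.

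Second, a transverse disc $D$ has a flow box $[0,\delta]\times D$ on which $\lambda=dt+\lambda|_D$. Adding $H\,dt$, with $H$ supported in the interior of the box, precomposes the return map with the Hamiltonian flow of $H$ for the area form $d\lambda|_D$.

We call a transverse disc *periodic* if its first return map is the identity. The creation of open sets of periodic points near an elliptic point is known from the work of Gelfreich and Turaev [13]. We include a direct argument.

**Proposition 3.1.** *Every open subset of $\mathcal C$ that meets $\mathcal E$ contains a form with a periodic disc.*

*Proof.* Let $F$ be the return map at a simple elliptic orbit. By the constructions above, we may compose $F$ with finitely many Hamiltonian maps, provided that their Hamiltonians are small in a prescribed $C^r$ norm.

A small rotation makes the rotation number irrational. Birkhoff's normal form then gives, for any $m\ge2$, a Darboux coordinate $z$ and an area-preserving germ $\Psi(z)=z+O(|z|^m)$ such that $F\circ\Psi$ is the time-one flow of a polynomial $f(y)$, where $y=\pi|z|^2$. The isotopy $\Psi(tz)/t$ is generated by a Hamiltonian vanishing to order $m+1$. For $m>r$, its cutoff to a small disc is arbitrarily $C^r$-small. We may therefore assume that $F$ is the time-one flow of $f(y)$ near $0$. Adding a small multiple of $y^2$, we may also assume $f''(0)\ne0$.

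Let $\theta\in\mathbb R/\mathbb Z$ be the angle conjugate to $y$. Choose a small $y_0>0$ with $f'(y_0)=p/q$ rational, and put $v=y-y_0$. Then $F$ is the rotation by $p/q$ composed with the time-one flow of
$$K_0=f(y)-f(y_0)-\tfrac pq v.$$
Near $v=0$ we have $K_0=\pm\frac12k(v)^2$ with $k(0)=0$ and $k'(0)\ne0$.

Let $b(v,\theta)$ be $1/q$-periodic in $\theta$, supported near $v=0$, and equal to $\theta^2/(2k'(v)^2)$ near $(0,0)$. Replace $K_0$ by $K_\varepsilon=K_0\pm\varepsilon^2b$. This composes $F$ with a map whose Hamiltonian is $O(\varepsilon^2)$ in every $C^r$ norm. In the Darboux coordinates $z_1=k(v)$, $z_2=\theta/k'(v)$,
$$K_\varepsilon=\pm\tfrac12(z_1^2+\varepsilon^2z_2^2),$$
whose orbits have period $2\pi/\varepsilon$. Take this period to be a large multiple $N$ of $q$. The rotation commutes with the flow, so the new map satisfies $F^N=\mathrm{id}$ on a small open set.

Choose a point of maximal period in this set. Nearby points have the same period, so a sufficiently small disc around it is periodic. ∎

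The next step uses (P2) in the manner of Irie's closing lemma [3].

**Proposition 3.2.** *Suppose that $\lambda$ has a periodic disc. For large $L$ there are $\lambda_0,\lambda_1\in\mathcal C$, tending to $\lambda$ as $L\to\infty$, such that, uniformly in $\alpha$,*
$$\min(c_\alpha(\lambda_0),L)=\min(c_\alpha(\lambda_1),L),\qquad c_\alpha(\lambda_i)=\big(1+O(L^{-1})\big)c_\alpha(\lambda),\tag{3.1}$$
*and $\mathrm{vol}(\lambda_1)-\mathrm{vol}(\lambda_0)\asymp L^{-1}$.*

*Proof.* Shrink the disc to $D=\{y\le4a\}$ in action-angle coordinates, and take a flow box $[0,\delta]\times D$. Choose $h_0\in C_c^\infty(0,4a)$ with $h_0'=2$ on $[a,3a]$. Choose a non-zero $k\in C_c^\infty(a,3a)$ with $k\ge0$ and $|k'|\le1$, and $\vartheta\in C_c^\infty(0,\delta)$ with integral $1$. Put $\varepsilon=\delta/(6L)$ and
$$\eta_v=\varepsilon\,\vartheta(t)\,(h_0+vk)(y)\,dt,\qquad \lambda_v=\lambda[\eta_v],\qquad 0\le v\le1.$$
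The second part of Eq. (3.1) follows from (P1). Since $\eta_v\wedge d\eta_v=0$, the difference of the volumes is $2\varepsilon\int k\,dy$.

The return map of $\lambda+\eta_v$ preserves $y$. It rotates each circle with $a<y<3a$ by an angle between $\varepsilon$ and $3\varepsilon$. A closed orbit through this annulus thus crosses the box at least $1/(3\varepsilon)$ times. Each crossing takes time at least $\delta/2$, so the period is at least $L$.

All other orbits avoid the support of $\eta_1-\eta_0$ and are independent of $v$. By (P1) and (P2), the function $v\mapsto\min(c_\alpha(\lambda_v),L)$ is continuous and takes values in a fixed set of measure zero. It is therefore constant. ∎

### 3.2 The generic zeta function

**Theorem 3.3.** *For generic $\lambda\in\mathcal E$, the function $\zeta_\lambda$ has no meromorphic continuation to a connected open set strictly containing $\{\sigma>1\}$.*

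*Proof.* Let $B$ be an open disc of rational radius $r\le\frac12$ with centre in $1+i\mathbb Q$. For large $T$, consider the domain
$$Q=B\cup\{1+1/T<\sigma<3,\ |\Im s|<T\}.$$
Let $U$ be the bounded harmonic function on $Q$ with boundary values $0$ on the side $\sigma=3$ and $\sigma-1$ elsewhere. Denote by $m_1$ and $m_2$ the harmonic measures, seen from $s=2$, of the two horizontal sides and of the arc $\partial B\cap\{\sigma\le1-r/2\}$. Then
$$U(2)\le 1/T+2m_1-rm_2/2.$$
As $T\to\infty$, we have $m_1\to0$ because $Q$ lies in a fixed vertical strip, whereas $m_2$ is positive and increasing. We fix $T=T(B)$ such that $U(2)<0$.

For $m\ge1$, let $\mathcal F_{B,m}$ be the set of $\lambda\in\mathcal C$ with the following property. There is a monic polynomial $p$ of degree at most $m$, with roots in $1/m\le|s-2|\le m$, such that $(s-2)p(s)\zeta_\lambda(s)$ extends holomorphically to $Q$ with modulus at most $m$. By (P1), $\zeta_\lambda(s)$ is continuous in $\lambda$ for $\sigma>2$. Montel's theorem then shows that $\mathcal F_{B,m}$ is closed.

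Any connected open set strictly containing $\{\sigma>1\}$ contains $\overline Q$ for some $B$, and the pole at $2$ is simple by Eq. (2.1). So every form whose zeta function continues to such a set lies in some $\mathcal F_{B,m}$. It remains to show that the interior of $\mathcal F_{B,m}$ does not meet $\mathcal E$.

Suppose that it does. By Proposition 3.1, it contains a form $\lambda$ with a periodic disc. For large $L$, it then contains the forms $\lambda_0,\lambda_1$ of Proposition 3.2, with polynomials $p_0,p_1$. Set
$$G(s)=L^{s-1}(s-2)p_0(s)p_1(s)\big(\zeta_{\lambda_1}(s)-\zeta_{\lambda_0}(s)\big).$$
This function is holomorphic in $Q$ and satisfies $|G(s)|\ll L^{\sigma-1}$ there.

On the side $\sigma=3$, the terms with $c_\alpha(\lambda_0)<L$ cancel by Eq. (3.1). Applying (P3) to the fixed form $\lambda$, we find
$$|G(s)|\ll L^2\cdot L^{-1}\sum_{c_\alpha(\lambda)\ge L/2}c_\alpha(\lambda)^{-3}\ll1.$$
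The maximum principle for $\log|G|-U\log L$ now gives $|G(2)|\ll L^{U(2)}$, which tends to $0$. On the other hand, Eq. (2.1) gives
$$|G(2)|\ge 2\kappa\,m^{-2m}L\,\big|\mathrm{vol}(\lambda_1)^{-1}-\mathrm{vol}(\lambda_0)^{-1}\big|\gg1.$$
This is a contradiction. ∎

**Corollary 3.4.** *For a generic star-shaped domain $X$ with an elliptic orbit, $\zeta_X$ is meromorphic in $\sigma>1$ and has the natural boundary $\sigma=1$. Moreover, if $V$ is its volume, there are no constants $C$ and $\varepsilon>0$ with $c_k(X)=2\sqrt{Vk}+C+O(k^{-\varepsilon})$.*

*Proof.* By [6, Theorem D], $c_k(X)=2\sqrt{Vk}+O(1)$ for every compact domain in $\mathbb R^4$ with smooth boundary. Thus $\zeta_X(s)-(4V)^{-s/2}\zeta(s/2)$ is holomorphic in $\sigma>1$. The sharper expansion, with $\varepsilon\le\frac12$, would continue $\zeta_X$ to $\sigma>1-2\varepsilon$. Both assertions now follow from Theorem 3.3. ∎

In particular, the convergence conjectured in [4] cannot generically hold with a power rate.

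## 4 Poles for toric domains

We now turn to the domains in $\mathcal D_J$. We first continue the series $W$ and transfer its poles to $\zeta_X$. We then reduce the existence of non-real poles to two model series, which detect the Riemann zeros and the Maass cusp forms, respectively.

### 4.1 Continuation via transfer operators

Let $\mathcal P$ be the set consisting of $\frac23,\frac12,\frac13$, the points $(1\pm2it_j)/3$ with $u_j$ even, and the points $\rho/3$. Let $\mathcal B_r$ be the space of symmetric $C^r$ functions on $[0,1]^3$, and put
$$Z(G;s)=\sum_{I\subset[0,1]}G(\mathbf x_I)\,n_I^{-s},\qquad G\in\mathcal B_r,\quad\sigma>\tfrac23 .$$
We use a version of Mayer's operator with several arguments, an idea found in the work of Vallée [14].

**Proposition 4.1.** *Let $M>1$ and $r\ge3M+2$. Then $Z(\cdot\,;s)$ continues meromorphically to $|s|<M$, with values in the dual of $\mathcal B_r$. Its poles with $\sigma>0$ lie in $\mathcal P$.*

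*Proof.* Let $\phi_n(x)=1/(n+x)$ act on each coordinate, and define
$$\mathcal L_sG(\mathbf x)=\sum_{n\ge1}\prod_{i=1}^3(n+x_i)^{-s}\,G(\phi_n\mathbf x),\qquad \Lambda_sG=\sum_{n\ge1}\frac{G\big(0,\frac1{n+1},\frac1n\big)}{(n(n+1))^s}.$$
A Farey interval in $[0,1]$ is either $[0,1/n]$ or, in a unique way, $\phi_n(I)$ with $I\subset[0,1]$. Eq. (2.2) therefore gives
$$Z\big((1-\mathcal L_s)G;s\big)=\Lambda_sG,\qquad\sigma>\tfrac23.\tag{4.1}$$

*The operators.* Let $\Pi G$ be the Taylor polynomial of $G$ at the origin of degree $r-1$. On $\ker\Pi$, the $n$-th terms of $\mathcal L_s$ and $\Lambda_s$ have norm $O(n^{3M-r})$, so both series are holomorphic in $|s|<M$. On polynomials, expanding the terms in powers of $1/n$ gives a meromorphic continuation. In $\sigma>0$, the only pole of $\mathcal L_s$ is $\frac13$ and the only pole of $\Lambda_s$ is $\frac12$.

*The Fredholm property.* In the coordinate $\log(1+x)$, the derivative of $\phi_n$ has modulus at most $1/(n+1)$. Let $|G|_r$ be the largest supremum of a derivative of order $r$ in these coordinates. The $n$-th term of $\mathcal L_sG$ has seminorm at most
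$$(n+1)^{3M-r}|G|_r+C_n\|G\|_{C^{r-1}}.$$
We have $\sum_{n\ge1}(n+1)^{-2}<\frac23$, and the tails of the series for $\mathcal L_s(1-\Pi)$ tend to zero in norm. Hence
$$|\mathcal L_s(1-\Pi)G|_r\le\tfrac34|G|_r+C\|G\|_{C^{r-1}}.$$
Since $C^r\hookrightarrow C^{r-1}$ is compact, $1-z\mathcal L_s(1-\Pi)$ is semi-Fredholm for $0\le z\le1$. Its index is zero by continuity in $z$. As $\mathcal L_s\Pi$ has finite rank, $1-\mathcal L_s$ is a meromorphic Fredholm family of index zero.

*Inversion.* A composition $\phi_{\mathbf n}$ of $k$ branches has denominator $q+q'x$ with $0\le q'\le q$, and its image has length $1/(q(q+q'))$. Thus $\sum_{\mathbf n}q^{-2}\le2$, while the least $q$ tends to infinity with $k$. For $\sigma>\frac23$, a fixed vector of $\mathcal L_s$ satisfies $\|G\|_\infty\le\sum_{\mathbf n}q^{-3\sigma}\|G\|_\infty$ for all $k$, and so it vanishes.

A meromorphic Fredholm family that is invertible at one point has a meromorphic inverse [15, Appendix C]. Eq. (4.1) now gives the continuation $Z(\cdot\,;s)=\Lambda_s(1-\mathcal L_s)^{-1}$.

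*The poles.* Let $s\ne\frac13,\frac12$ be a pole with $\sigma>0$. Then $\mathcal L_sG=G$ for some $G\ne0$. Suppose that $G$ vanishes on the diagonal. In that case $G(\phi_{\mathbf n}\mathbf x)=O(q^{-2})$, the defining series converge absolutely, and $\|G\|_\infty\ll\sum_{\mathbf n}q^{-3\sigma-2}\to0$, which is absurd. So $\psi(x)=G(x,x,x)$ is a non-zero fixed vector of $\mathcal M_{3s/2}$ on $C^r[0,1]$.

The argument above, in one variable, shows that $1-\mathcal M_{3s/2}$ is Fredholm of index zero on $C^r[0,1]$. Its range is therefore a proper closed subspace. Since $\mathcal V$ is dense in $C^r[0,1]$, the operator $1-\mathcal M_{3s/2}$ is not surjective on $\mathcal V$. By compactness, $1$ is an eigenvalue on $\mathcal V$, and Theorem 2.1 gives $s\in\mathcal P$. ∎

**Corollary 4.2.** *For $X\in\mathcal D_J$, the series $W$ is meromorphic on $\mathbb C$, and its poles with $\sigma>0$ lie in $\mathcal P$. The tropical zeta function of a compact planar convex domain [7] and the boundary series of a periodic convex curve [8] are meromorphic on $\mathbb C$ whenever the boundary is smooth with positive curvature.*

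*Proof.* Each maximal Farey interval in $J$ is $\gamma[0,1]$ for some $\gamma\in\mathsf{SL}_2(\mathbb Z)$. By Eq. (2.2), its contribution to Eq. (2.4) is $Z(G^s;s)$, where $G(\mathbf x)=g[\gamma\mathbf x]\prod_i|j_\gamma(x_i)|^{-1}$ is smooth and positive. Proposition 4.1 applies for every $M$.

The boundary series of [7, 8] are finite sums of series $Z(g[\cdot]^s;s)$, where $-g(x)$ is the lower support function at the normal $(x,1)$ in a lattice chart [8, Eqs. (2), (6)]. The tropical zeta function, multiplied by $s(1-s)$, differs from the boundary series by an entire function [7], as recalled in [8, Eq. (3)]. ∎

The remainder in the Weyl law of toric domains was studied in [4, 16]. We need an explicit expression for it.

**Proposition 4.3.** *Let $X\in\mathcal D_J$. Put $\ell=\sum w_j$ and $E(y)=\sum_j\beta(w_jy)$, where $\beta(x)=\frac12\{x\}(1-\{x\})$. Then, for $y\ge2$,*
$$\#\{k\ge1:c_k(X)\le2Vy\}=Vy^2+\tfrac12\ell y-E(y)+O(\log y).\tag{4.2}$$

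*Proof.* By Eq. (2.3), the left-hand side is $K-1$, where $K$ is the minimum of $\sum\frac12d_j(d_j+1)$ subject to $\sum w_jd_j>2Vy$. For $x\ge0$,
$$\max_{d\in\mathbb Z_{\ge0}}\big(xd-\tfrac12d(d+1)\big)=\tfrac12x^2-\tfrac12x+\beta(x).$$
The maximum is attained at $d=\lfloor x\rfloor$, and the choice $d=\lfloor x\rfloor+m$ with $m\ge0$ loses at most $\frac12m(m+1)$. Taking $x=w_jy$ and summing over $j$ gives $K\ge Vy^2+\frac12\ell y-E(y)$.

For the reverse inequality, start from $d_j=\lfloor w_jy\rfloor$. The deficit $2Vy-\sum w_jd_j$ lies in $[0,\ell]$. Subdivide a Farey interval in $J$ repeatedly at the mediant, keeping the left and right parts alternately. The denominators obey the Fibonacci recurrence, so the resulting weights satisfy $w_{j_i}\asymp\theta^i$ for some $0<\theta<1$.

Expand the deficit greedily in these weights, stopping at the first $i$ with $w_{j_i}\le1/y$, and add one to the last digit. This increases $O(\log y)$ of the $d_j$ by $O(1)$ and produces $0<\sum w_jd_j-2Vy\le1/y$. The total loss is $O(\log y)$. ∎

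**Theorem 4.4.** *For $X\in\mathcal D_J$, the function $\zeta_X$ is meromorphic in $\sigma>0$. Its poles there are $2$, $1$, and the poles of $W$. The latter lie in $\mathcal P$ and include $\frac23$.*

*Proof.* By Eq. (4.2), up to a function holomorphic in $\sigma>0$,
$$\zeta_X(s)=s(2V)^{-s}\Big(\frac V{s-2}+\frac{\ell}{2(s-1)}-\int_1^\infty E(y)y^{-s-1}dy\Big).$$
We have $E(y)\ll y^a$ for each $a\in(\frac23,1]$, so the integral is holomorphic in $\sigma>\frac23$. Recall that $\zeta(z)=z\int_0^\infty(\frac12-\{x\})x^{-z-1}dx$ for $-1<\Re z<0$. An integration by parts then gives
$$\int_0^\infty E(y)y^{-s-1}dy=\frac{\zeta(s-1)}{s(s-1)}\,W(s),\qquad\tfrac23<\sigma<1.$$
The integral over $[0,1]$ is holomorphic in $\sigma<1$, and $\zeta(s-1)$ has no zeros in $0<\sigma<1$. The continuation and the description of the poles now follow from Corollary 4.2. Finally, $W$ has positive coefficients and abscissa of convergence $\frac23$, so this point is a pole by Landau's theorem. ∎

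### 4.2 Two model series

We write $\equiv$ for equality up to a function holomorphic in $\sigma>0$. A Farey interval has length $1/(cd)$, and $\sum_{c,d}(cd)^{-1}(cd(c+d))^{-\sigma}$ converges for $\sigma>0$. Up to $\equiv$, we may therefore replace $G(\mathbf x_I)$ by $G(x_I,x_I,x_I)$. In particular, the series
$$K_m(s)=\sum_{I\subset[0,1]}\cos(2\pi mx_I)\,n_I^{-s},\qquad m=0,1,$$
are meromorphic in $\sigma>0$.

**Proposition 4.5.** *Let $s_0$ be a pole of $K_0$ or $K_1$ with $\Re s_0>0$. Then $s_0$ is a pole of $W$ for all $X$ in an open dense subset of $\mathcal D_J$.*

*Proof.* For $\varphi\in C_c^\infty(\mathbb R)$, put $\mathcal Z(\varphi;s)=\sum_{I\subset\mathbb R}\varphi(x_I)n_I^{-s}$. This is a meromorphic family of $1$-periodic distributions. It has a pole at $s_0$, since $\cos(2\pi mx)$ is the periodization of a test function. Let $D\ne0$ be its leading Laurent coefficient.

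For $\gamma\in\mathsf{SL}_2(\mathbb Z)$ and $\varphi$ supported away from $\gamma\infty$, Eq. (2.2) gives
$$\mathcal Z(\varphi;s)\equiv\mathcal Z(|j_\gamma|^{-3s}\,\varphi\circ\gamma;s).$$
The support of $D$ is thus invariant under $\mathsf{SL}_2(\mathbb Z)$, whose orbits are dense. Hence the support is $\mathbb R$.

It follows that the family $\mathcal Z_J(\varphi;s)=\sum_{I\subset J}\varphi(x_I)n_I^{-s}$, for $\varphi\in C^\infty(J)$, also has a pole at $s_0$. Let $D_J\ne0$ be its leading coefficient. Since $W(s)\equiv\mathcal Z_J(e^{su};s)$, the point $s_0$ is a pole of $W$ whenever $D_J(e^{s_0u})\ne0$. This is an open condition on $u$. If it failed on an open set, differentiation would give $D_J(\varphi e^{s_0u})=0$ for all real $\varphi$, and so $D_J=0$. ∎

To study the model series we pass to modular inverses, as in [8]. Fix a smooth function $\chi$ on $\mathbb R$ with $\chi(x)=0$ for $x\le\frac12$ and $\chi(x)+\chi(1/x)=1$ for $x>0$. Define
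$$A_n(s)=\int_0^\infty\frac{\chi(x)\cos(2\pi nx)}{(x(1+x))^s}\,dx,\qquad Z_{m,n}(\mu)=\sum_{c\ge1}\frac{S(m,n;c)}{c^{2\mu}}.$$
Modulo $1$, we have $x_I=-\bar d/c$ and $\bar d/c+\bar c/d=1/(cd)$, where a bar denotes the inverse modulo the denominator. Exchanging $c$ and $d$ gives
$$K_m(s)\equiv2\sum_{(c,d)=1}\chi(d/c)\cos(2\pi m\bar d/c)\,(cd(c+d))^{-s}.$$
Poisson summation over each residue class of $d$ modulo $c$ yields, for $\sigma>\frac23$,
$$K_m(s)\equiv2A_0(s)Z_{m,0}\big(\tfrac{3s}2\big)+2\sum_{n\ge1}A_n(s)\,(Z_{m,n}+Z_{m,-n})\big(\tfrac{3s}2\big).\tag{4.3}$$
For $m=0$ these are equalities.

**Lemma 4.6.** *Let $\sigma$ be bounded and put $\tau=2+|\Im s|$. For $n\ge1$, the function $A_n$ is entire and*
$$A_n(s)\ll\tau^{-1/2}(\tau/n)^{1-2\sigma},\qquad A_n(s)\ll_N n^{-N}\quad\text{if } n\ge\tau .$$
*Moreover, $|A_1(s)|\asymp\tau^{-1/6}$ for $\sigma=\frac13$ and $\tau$ large. The function $A_0$ is meromorphic, has only real poles, and is bounded for $|\Im s|\ge1$.*

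*Proof.* Split the integral smoothly into dyadic pieces $x\asymp R$, with phases $\Phi(x)=\pm2\pi nx-\Im(s)\log(x(1+x))$. On $x\ge\frac12$, the derivative of the second term has modulus less than $3\tau$.

If $n\ge\tau$, or if $R$ is not comparable to $\tau/n$, repeated integration by parts bounds the piece by $O_N(R^{1-2\sigma}(\tau+nR)^{-N})$. This gives the continuation and the second estimate. There remain $O(1)$ pieces with $R\asymp\tau/n$. Each is $O(R^{1-2\sigma}\tau^{-1/2})$, trivially for bounded $\tau$, and otherwise by the second derivative test, since $|\Phi''|\asymp\tau R^{-2}$. For $n=1$, exactly one of the two phases has a stationary point. It is unique and non-degenerate, and stationary phase gives the lower bound.

For $A_0$, substitute $v=x(1+x)$. The integrand becomes $v^{-s}$ times a function that vanishes near $0$ and equals $(1+4v)^{-1/2}$ near infinity. Expanding this function at infinity proves the last assertion. ∎

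### 4.3 From the Riemann zeros

The series $K_0$ is the Mordell–Tornheim series divided by $\zeta(3s)$, which is the boundary series of a parabola [8]. We must show that the numerator does not cancel almost all the zeros.

**Proposition 4.7.** *The function $K_0$ has infinitely many poles of the form $\rho/3$.*

*Proof.* Evaluating the Ramanujan sums in Eq. (4.3) gives
$$\zeta(3s)K_0(s)=2A_0(s)\zeta(3s-1)+4\sum_{n\ge1}A_n(s)\sum_{d\mid n}d^{1-3s}.$$
By Lemma 4.6, the right-hand side has only real poles and grows polynomially in vertical strips. So all non-real poles of $K_0$ have the form $\rho/3$. On $\sigma=-5$ and for large $\tau$, the right-hand side is $O(\tau^{33/2})$, while the functional equation gives $|\zeta(3s)|\asymp\tau^{31/2}$. Thus $K_0(s)\ll\tau$ on this line.

Suppose that there are only finitely many non-real poles. Every sufficiently high unit interval contains an ordinate along which $1/\zeta$ is polynomially bounded [17, Theorem 9.7]. By the maximum principle, $K_0$ is then polynomially bounded for $-5\le\sigma\le1$ and large $\Im s$.

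For large $T$, choose an integer $m=d(d+1)\asymp T^{1/4}$ and consider
$$\frac1{2\pi i}\int_{\sigma=1}K_0(s)\,m^se^{(s-iT)^2/T}ds=\frac{\sqrt T}{2\sqrt\pi}\sum_{I\subset[0,1]}\Big(\frac m{n_I}\Big)^{iT}e^{-\frac T4\log^2(m/n_I)}.$$
The terms with $n_I=m$ equal $1$, and there is at least one of them. The others have total $o(1)$, because $|\log(m/n_I)|\ge1/(m+1)$. The integral is therefore $\gg T^{1/2}$ in modulus.

Now move the part $T/2\le\Im s\le2T$ of the contour to $\sigma=-5$. The horizontal segments and the rest of the line contribute exponentially small amounts. The integral is thus $O(m^{-5}T^{3/2})=O(T^{1/4})$, a contradiction. ∎

### 4.4 From Maass cusp forms

We first record the behaviour of $Z_{1,n}$ near the critical line, for both signs of $n$. The argument is that of Selberg and of Goldfeld–Sarnak [18].

**Lemma 4.8.** *For $n\ne0$, the function $Z_{1,n}$ is holomorphic in $\Re\mu>\frac12$, $\Im\mu>0$. There $(\Re\mu-\frac12)Z_{1,n}(\mu)$ is polynomially bounded in $n$, locally uniformly up to the line $\Re\mu=\frac12$. For $t>0$,*
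$$\lim_{\varepsilon\downarrow0}\varepsilon Z_{1,n}(\tfrac12+it+\varepsilon)=C(t)\,|n|^{-it}\sum_{t_j=t}\omega_j(n),$$
*where $C(t)\ne0$ is independent of $n$.*

*Proof.* Let $P_\mu(z)=\sum_\gamma\Im(\gamma z)^\mu e(\gamma z)$, summed over $\mathsf{PSL}_2(\mathbb Z)$ modulo translations. With $\Delta$ the positive Laplacian,
$$P_\mu=4\pi\mu\,(\Delta-\mu(1-\mu))^{-1}P_{\mu+1}.$$
This continues $P_\mu$ to the quadrant as an $L^2$-valued function, with norm locally $O(1/(\Re\mu-\frac12))$. For $\mu_0=\frac12+it$, the spectral theorem gives
$$\varepsilon P_{\mu_0+\varepsilon}\longrightarrow\frac{2\pi\mu_0}{it}\sum_{t_j=t}\langle P_{\mu_0+1},u_j\rangle\,u_j\qquad\text{in }L^2.$$
By unfolding, the inner product equals $b_j(1)\int_0^\infty y^{it}e^{-2\pi y}K_{it}(2\pi y)\,dy$. This integral is a non-zero multiple of $\Gamma(1+2it)/\Gamma(\frac32+it)$.

Next, write $\gamma z=a/c-1/(c(cz+d))$ and replace $e(\gamma z)$ by $e(a/c)$. The $n$-th Fourier coefficient of $P_\mu$ at height $y$ becomes
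$$Z_{1,n}(\mu)\,\frac{2\pi^\mu}{\Gamma(\mu)}\,|n|^{\mu-1/2}\sqrt y\,K_{\mu-1/2}(2\pi|n|y),$$
with an error that is holomorphic in $\Re\mu>0$ and is $O(y^{-\Re\mu})$ uniformly in $n$.

Near a given $\mu$, choose a compact interval of values of $|n|y$ on which the Bessel function has no zeros. Solve for $Z_{1,n}$ and average over this interval. The corresponding rectangle over $0\le x\le1$ covers the modular surface $O(|n|)$ times, so the $L^2$ bound gives the polynomial estimate. Comparing Fourier coefficients in the limit gives the stated formula. ∎

**Proposition 4.9.** *The function $K_1$ has infinitely many poles of the form $(1+2it_j)/3$ with $u_j$ even.*

*Proof.* Put $s_t=(1+2it)/3$. By Lemmas 4.6 and 4.8, Eq. (4.3) with $m=1$ remains valid for $\sigma>\frac13$, $\Im s>0$. The factor $Z_{1,0}(3s/2)=1/\zeta(3s)$ is regular at $s_t$. By dominated convergence, the limit of $(s-s_t)K_1(s)$ as $s$ approaches $s_t$ horizontally from the right is a non-zero multiple of
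$$\mathcal R(t)=\sum_{\substack{t_j=t\\ u_j\ \mathrm{even}}}\ \sum_{n\ge1}\omega_j(n)\,n^{-it}A_n(s_t).$$
Suppose that $\mathcal R(t)=0$ for all but finitely many $t>0$. For large $T$, define
$$Q_n(t)=n^{-it}A_n(s_t)A_1(s_{-t}),\qquad h_n(t)=\big(e^{-(t-T)^2}+e^{-(t+T)^2}\big)\big(Q_n(t)+Q_n(-t)\big).$$
For real $t$, we have $Q_n(-t)=\overline{Q_n(t)}$. For $|\Im t|=v\le1$, Lemma 4.6 gives
$$Q_n(\pm t)\ll(2+|t|)^{-1/3}\,n^{(v-1)/3}.\tag{4.4}$$
We apply Eq. (2.5) to $h_n$, sum over $n\le2T$, and estimate the four terms.

*Cusp forms.* The sum may be extended to all $n$ at a cost of $O(1)$. This follows from the rapid decay of $A_n$ when $t_j\le2T$, and from the Gaussian factor otherwise. The completed sum is a Gaussian-weighted sum of the numbers $\Re\big(\mathcal R(t)A_1(s_{-t})\big)$, so it is $O(1)$ by assumption.

*Diagonal term.* For real $t$, we have $Q_1(t)=|A_1(s_t)|^2\ge0$, and this is $\asymp T^{-1/3}$ near $t=T$. The diagonal term is therefore $\gg T^{2/3}$.

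*Continuous spectrum.* We use $1/\zeta(1+2it)\ll\log(2+|t|)$ and Eq. (4.4) with $v=0$. The contribution is
$$\ll T^{-1/3+\varepsilon}\sum_{n\le2T}n^{-1/3}\ll T^{1/3+\varepsilon}.$$

*Kloosterman sums.* Move each integral to $\Im t=-\frac25$, which crosses no pole. Then $\nu=2it$ has real part $\frac45$, and the power series of the Bessel functions give
$$|J_\nu(x)|,\ |I_\nu(x)|\le\frac{(x/2)^{4/5}}{|\Gamma(\nu+1)|}\exp\frac{x^2}{4|\nu+1|}.$$
Here $x^2\ll T$. The exponential is bounded for $|\Re t|\ge T/2$. For $|\Re t|<T/2$ it is $e^{O(T)}$, which the Gaussian factor absorbs. By Stirling's formula and Eq. (4.4), the integral against either Bessel function is
$$\ll(\sqrt n/c)^{4/5}\,T^{-3/10}\cdot T^{-1/3}n^{-1/5}=c^{-4/5}n^{1/5}T^{-19/30}.$$
Weil's bound $S(1,\pm n;c)\ll c^{1/2+\varepsilon}$ makes the sum over $c$ converge. Summing over $n\le2T$ gives $O(T^{17/30})$.

Since $17/30<2/3$, the diagonal term exceeds the sum of the other three for large $T$. This contradicts Eq. (2.5). ∎

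**Theorem 4.10.** *For generic $X\in\mathcal D_J$, the function $\zeta_X$ has infinitely many poles of the form $(1\pm2it_j)/3$ and infinitely many of the form $\rho/3$.*

*Proof.* Intersect the open dense sets of Proposition 4.5 over the countably many poles supplied by Propositions 4.7 and 4.9, and apply Theorem 4.4. ∎

## 5 Conclusions

We have shown that the ECH zeta function does not continue meromorphically to the plane in general, and that $\Re s>1$ is the optimal half-plane for smooth star-shaped domains. For the toric domains in $\mathcal D_J$ the continuation goes further, and its non-real poles are drawn from the spectrum and the resonances of the modular surface.

Three questions are left open. Firstly, the proof of Theorem 3.3 needs an elliptic orbit, so it says nothing about Anosov Reeb flows. Secondly, the error in Eq. (4.2) stops our continuation of $\zeta_X$ at $\Re s=0$, although $W$ is meromorphic everywhere. We do not know whether this line is generically a natural boundary in $\mathcal D_J$. Finally, our non-vanishing arguments give infinitely many poles of each kind, but they do not decide whether every even Maass cusp form and every Riemann zero contributes one.
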